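# Recurrence Time of the 1D Bose Gas at Finite Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recurrence times are analyzed rigorously for the repulsive Lieb–Liniger gas of $N$ bosons at finite coupling $\gamma$. For all but countably many $\gamma$, the internal energies are algebraically independent, apart from the coincidences due to boosts and reflection. For such $\gamma$ the mean recurrence time of any state of finite energy variance has a lower bound exponential in its effective dimension. It can therefore be doubly exponential in $N$, although the model is integrable. For the superpositions of one-hole and of two-hole excitations it equals $e^{(R/2+o(1))N}$ and $e^{(R+o(1))N}$, respectively, with an explicit constant $R\approx1.54$. For these two states and every fixed $\gamma>0$, the first recurrence takes a time at least $\exp[c(\log N)^{3/2}]$. For the one-hole state, power laws return when $\gamma$ is of order $N$. There the first recurrence time passes from superpolynomial growth to order $N^3$ and then to order $N^2$.

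## I. Introduction

An isolated quantum system with a discrete spectrum comes back arbitrarily close to its initial state [1]. How long this takes has become a practical question, since recurrences have been observed in cold atoms confined to one dimension [2].

For a general system the first recurrence time is at most exponential in the number of populated levels [3,4]. Lower bounds require arithmetic information on the spectrum. Assuming that there are no resonances, Campos Venuti estimated the mean recurrence time [5], and Riddell, Pagliaroli and Alhambra bounded it from below [6]. The assumption was recently proved for generic local qubit Hamiltonians [7], but a statement of that kind does not cover a given integrable family. For certain free-fermion chains, rational independence is known at the single-particle level [8].

Kaminishi, Sato and Deguchi studied recurrence in the Lieb–Liniger (LL) model [9]. They proved that the recurrence time is proportional to $N^2$ at $\gamma=0$ and $\gamma=\infty$. At $\gamma=0.01$ and $100$ they numerically found power laws for superpositions of hole excitations, over a limited range of $N$. Kaminishi and Mori derived such laws perturbatively, and noted that their approximation fails for large systems [10]. Neither work gives a rigorous result at finite coupling or describes the behavior for large $N$.

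In this paper we treat finite coupling without approximation. We first show that, outside a countable set of couplings, the LL spectrum has no arithmetic relations other than those due to Galilean and reflection symmetry. The tool is Ax's functional version of Schanuel's conjecture [11]. We then determine the exact exponential rate of the mean recurrence time for the two states of Ref. [9]. With Vinogradov's method for exponential sums, we prove that their first recurrence time exceeds every power of $N$ at every fixed coupling. Finally, we determine how strong the coupling must be for the power laws to hold.

Section II introduces the model, the recurrence times and the initial states. Section III treats the spectrum and arbitrary initial states. Section IV treats the hole superpositions at fixed coupling, and Sec. V the crossover at strong coupling. Section VI concludes. Two technical proofs are given in the appendices.

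## II. The Lieb–Liniger Model

### A. Hamiltonian and Bethe Ansatz Equations

In the dimensionless units of Ref. [9], $N\ge2$ bosons move on a ring of length $N$ with the Hamiltonian [12]
$$H=-\sum_j\frac{\partial^2}{\partial x_j^2}+2\gamma\sum_{j<l}\delta(x_j-x_l),\qquad 0<\gamma<\infty .$$
A complete set of eigenstates [13] is labeled by $I=(I_1<\dots<I_N)$. The $I_j$ are integers for odd $N$ and half-odd integers for even $N$. With $\theta(y)=2\arctan y$, the quasi-momenta solve
$$Nk_j+\sum_l\theta\Big(\frac{k_j-k_l}{\gamma}\Big)=2\pi I_j. \tag{1}$$
These are the stationarity conditions of a uniformly convex function [14]. Hence they have a unique real solution for any real increasing $I_j$. It is increasing in $j$, real analytic in $\gamma$, and satisfies $|k_j|\le2\pi\max_l|I_l|/N$.

The momentum is $P=2\pi M_I/N$, where $M_I=\sum_jI_j\in\mathbb Z$. The energy is
$$E_I=\frac{4\pi^2}{N^3}M_I^2+\varepsilon_I,\qquad \varepsilon_I=\sum_j(k_j-P/N)^2. \tag{2}$$
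The *internal energy* $\varepsilon_I$ is unchanged by the boost $I\mapsto I+1$ and by the reflection $I\mapsto-I$. We call an orbit $\alpha$ of these operations a *class*, and write $\varepsilon_\alpha$. A class is specified by the list of gaps $I_{j+1}-I_j$, up to reversal.

### B. Fidelity and Recurrence Times

An initial state with weights $w_I$ on the eigenstates has fidelity
$$F(t)=|A(t)|^2,\qquad A(t)=\sum_Iw_Ie^{-iE_It}.$$
We use the threshold $u=0.9$ of Ref. [9]. So that ripples near the threshold are not counted, we count a recurrence each time $F$ rises above $u$ after having fallen to $1/2$.

The time of the first recurrence is denoted by $T$. If $n(\tau)$ is the number of recurrences up to time $\tau$, the *mean recurrence time* $\overline T$ is the limit of $\tau/n(\tau)$ as $\tau\to\infty$. Our statements hold for every limit point.

### C. Superpositions of One-Hole and Two-Hole Excitations

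The one-hole state $\Psi_1$ of Ref. [9] superposes $N$ eigenstates with equal weights. They are obtained by deleting one of the $N$ largest elements of
$$\{-\tfrac{N-1}2,\dots,\tfrac{N+1}2\}. \tag{3}$$
The two-hole state $\Psi_2$ superposes $N-1$ eigenstates with equal weights. They are obtained by deleting one of the $N-1$ smallest elements of
$$\{-\tfrac{N-1}2,\dots,\tfrac{N-3}2\}\cup\{\tfrac{N+1}2,\tfrac{N+3}2\}. \tag{4}$$
The phases of the coefficients do not affect $F$.

## III. Generic Values of the Coupling

### A. Derivation of Algebraic Independence

We now determine the relations among the internal energies.

**Theorem 1.** *For each $N\ge2$, the functions $\varepsilon_\alpha(\gamma)$ are algebraically independent over $\mathbb C$. There is a countable set $\mathcal X\subset(0,\infty)$ such that, for $\gamma\notin\mathcal X$ and each $N\ge2$, the numbers $\pi$ and $\varepsilon_\alpha(\gamma)$ are algebraically independent over $\mathbb Q$.*

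Fix finitely many classes, and one state in each. We regard the centered roots $y_j=Nk_j-P$ as functions of $g=N\gamma$, and let $Y=\{y_1<\dots<y_N\}$ be the root set of a state. Equation (1) becomes
$$y_j+\sum_l\theta\big((y_j-y_l)/g\big)=2\pi(I_j-M_I/N). \tag{5}$$
Exponentiating gives
$$e^{iy_j}=C_Y\prod_lS(y_j-y_l),\qquad S(y)=\frac{g-iy}{g+iy}, \tag{6}$$
where the constant $C_Y$ does not depend on $j$.

*Step 1: unique factorization.* Ax's theorem [11] states the following. If $n\ge1$ analytic functions $f_1,\dots,f_n$ of one variable are linearly independent over $\mathbb Q$ modulo constants, then the field $\mathbb C(f_1,\dots,f_n,e^{f_1},\dots,e^{f_n})$ has transcendence degree at least $n+1$ over $\mathbb C$.

From the roots of all the chosen states, take any maximal family $z_1,\dots,z_n$ that is independent over $\mathbb Q$ modulo constants. We have $n\ge1$, because Eq. (5) with $j=N$ cannot hold for constant roots. By Eq. (6), each $e^{iz_a}$ lies in $\mathbb C(g,z_1,\dots,z_n)$. Ax's theorem thus shows that $g,z_1,\dots,z_n$ are algebraically independent.

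Let $\mathcal V$ be the real span of $1,z_1,\dots,z_n$, which contains all the roots. The elements $g+iy$ with $y\in\mathcal V$ are distinct monic linear polynomials in $g$ over $\mathbb C[z_1,\dots,z_n]$. For $v_a\in\mathcal V$ and integers $m_a$, unique factorization gives
$$\prod_aS(v_a)^{m_a}=\text{const}\quad\Longrightarrow\quad\sum_am_a\big([v_a]-[-v_a]\big)=0. \tag{7}$$
The equation on the right is in the group ring $\mathbb Z[\mathcal V]$, where $[y][y']=[y+y']$. This ring has no zero divisors, since $\mathcal V$ is abelian and torsion-free.

*Step 2: coincident differences.* Suppose that $y_j-y_l=y'_{j'}-y'_{l'}\neq0$ for root sets $Y$ and $Y'$, which may be equal. Translate $Y'$ by $y_j-y'_{j'}$ to obtain a set $Z$ containing $y_j$ and $y_l$.

For distinct $a,b\in Y\cap Z$, Eq. (6) gives
$$e^{i(a-b)}=\prod_{y\in Y}\frac{S(a-y)}{S(b-y)}=\prod_{y\in Z}\frac{S(a-y)}{S(b-y)},$$
since only differences of roots enter. Put $\Delta=\sum_{y\in Y}[y]-\sum_{y\in Z}[y]$, and let $\Delta^*$ be its image under $[y]\mapsto[-y]$. Then Eq. (7) reads
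$$([a]-[b])\,\big(\Delta^*+[-a-b]\Delta\big)=0,\qquad\text{so}\qquad [a+b]\Delta^*=-\Delta .$$

If $\Delta=0$, then $Y=Z$. Otherwise the last equation determines $a+b$, so $Y\cap Z$ has exactly two elements. The reflection $y\mapsto a+b-y$ exchanges these two and maps $Y\setminus Z$ onto $Z\setminus Y$.

Thus $Y'$ is a translate of $Y$ or of $-Y$. Both sets have sum zero, so $Y'=\pm Y$. By Eq. (5) they belong to the same class, and hence to the same chosen state. We conclude that the positive differences $y_j-y_l$ of all the chosen states are distinct functions, except for mirror-image pairs in a state with $Y=-Y$.

*Step 3: linear relations.* Suppose that $\sum_Y\sum_jm_j^Yy_j$ is constant, with integer coefficients. By Eq. (6), the product
$$\prod_Y\prod_{j>l}S(y_j-y_l)^{m_j^Y-m_l^Y}$$
is constant. Equation (7) gives $m_j^Y=m_l^Y$ whenever the difference $y_j-y_l$ occurs only once. If $Y\ne-Y$, all the $m_j^Y$ are therefore equal. If $Y=-Y$, then $m_j^Y=m_{N+1-j}^Y$, because that pair is its own mirror image.

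Now take $y_2,\dots,y_N$ from each set with $Y\neq-Y$, and the positive roots from each set with $Y=-Y$. This family is independent modulo constants and spans all the roots. By Step 1 it is algebraically independent.

The energies $\varepsilon_\alpha=N^{-2}\sum_jy_j^2$ are nonconstant polynomials in disjoint groups of these variables, so they are algebraically independent too.

Finally, a nonzero polynomial in the $\varepsilon_\alpha$ with coefficients in $\mathbb Q[\pi]$ is a nonzero analytic function of $\gamma$. Let $\mathcal X$ be the union of the zero sets of all such polynomials, for all $N$. This set is countable, and Theorem 1 follows.

### B. Mean Recurrence Time for an Arbitrary Initial State

Put $W_\alpha=\sum_{I\in\alpha}w_I$, and define the effective dimension by $d=1/\sum_\alpha W_\alpha^2$. Let $\Delta E$ be the standard deviation of the energy. Theorem 1 allows us to apply the moment method of Ref. [6] to classes.

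**Theorem 2.** *If $\gamma\notin\mathcal X$, every initial state with $d\ge3$ and $\Delta E<\infty$ satisfies*
$$\overline T\ge\frac{e^{ud-2}}{d^2\,\Delta E}. \tag{8}$$

By Eq. (2) and Theorem 1, two sums of $k$ energies can agree only if they contain the same classes with the same multiplicities. The time average of $F^k$ is therefore at most $k!\,d^{-k}$. For $0\le\lambda<1$, that of $e^{\lambda dF}$ is at most $1/(1-\lambda)$. For $y\ge1$, Markov's inequality with $\lambda=1-1/y$ bounds the fraction of time with $F\ge y/d$ by $ye^{1-y}$.

The Mandelstam–Tamm inequality gives $|F'|\le\Delta E$ [15]. Each recurrence is thus preceded by its own interval of length $1/(d\,\Delta E)$ on which $F\ge u-1/d>1/2$. Taking $y=ud-1$ proves Eq. (8).

For example, take equal weights on all states with $\max_j|I_j|\le N$. A class contains at most $2N+4$ of them, so $d\ge\binom{2N}N/(2N+4)$. Also $\Delta E\le4\pi^2N$. Hence $\log\overline T\ge4^{N-O(\log N)}$. At $\gamma=0$ and $\infty$, the fidelity for the same weights has period at most $N^2/2\pi$ [9].

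## IV. Recurrence of the Hole Superpositions

From now on $\gamma\ge\gamma_0$, where $\gamma_0>0$ is arbitrary but fixed, and $N$ is large. Unless stated otherwise, the positive constants $C,c,\delta$ depend only on $\gamma_0$. We write $\rho=1+1/N$.

### A. Energy as a Function of the Hole Position

Subtract from the set (3) or (4) its mean $\bar J=O(1)$, and call the result $\mathcal J$. Let $h\in\mathcal J$ be the deleted element, and put $x=2\pi h/N$. The following lemma is proved in Appendix A.

**Lemma 1.** *There is a function $\psi$, depending on $N$ and $\gamma$, such that the energies are exactly*
$$E_h=\mathrm{const}-\frac{4\pi\bar J}{N}x+\mathcal E(x),\qquad\mathcal E(x)=-x^2+\gamma\,\psi(x/\gamma). \tag{9}$$
*It has the following properties.*

*(i) $\psi(\xi)$ is analytic for $|\mathrm{Im}\,\xi|<\delta$ and real on the real axis. From large positive $\xi$ it continues to a single-valued analytic function on $|\xi|>C$. Both branches are $O(1+|\xi|)$. In the Laurent expansion of the second branch in $\zeta=\xi-\pi\rho/\gamma$, the coefficient of $\zeta^{-2}$ is at least $1$.*

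*(ii) $\psi(\xi)=4\rho\,\xi\arctan\xi+O(1/\gamma)$ for $|\xi|<\delta$.*

*(iii) $-C\le\mathcal E''(x)\le-c$ for $|x|\le\pi+O(1/N)$.*

*(iv) For $\Psi_1$ the function $\psi$ is even, and*
$$\kappa:=-\tfrac12\mathcal E''(0)=1-\frac{4\rho(\gamma+1)}{(\gamma+2)^2}+O(\gamma^{-3}).$$

### B. First Recurrence Time

The next result has no exceptional couplings.

**Theorem 3.** *For $\Psi_1$ and $\Psi_2$ we have*
$$F(t)\le C\,(t^{-1}+tN^{-2})\qquad(t>0). \tag{10}$$
*If $\gamma\le N^{3/2}$ and $t\ge\gamma^3N^{1/10}$, then*
$$F(t)\le C\exp\Big[-c\,\frac{(\log N)^3}{(\log t)^2}\Big]. \tag{11}$$
*For $\gamma_0\le\gamma\le N^{1/2}$, and in particular for every fixed $\gamma>0$,*
$$T\ge\exp\big[c(\log N)^{3/2}\big]. \tag{12}$$

Van der Corput's test [16] bounds a sum of $e^{if(h)}$ over $N$ consecutive points by $O(N\lambda^{1/2}+\lambda^{-1/2})$ when $|f''|$ is of order $\lambda$ throughout. By Lemma 1(iii) it applies with $\lambda=t/N^2$ and gives Eq. (10). Equation (11) is proved in Appendix B.

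For $\gamma\le N^{1/2}$, these two bounds give $F<u$ between a constant time $t_0$ and the right side of Eq. (12). It remains to exclude recurrences at bounded times, which we do for all $\gamma\ge\gamma_0$.

For bounded $t$, a Riemann sum gives $F(t)=|\mathbb E\,e^{itX}|^2+O(1/N)$. Here $X=\max_{[-\pi,\pi]}\mathcal E-\mathcal E(x)$, with $x$ uniform on $[-\pi,\pi]$. Since $\mathcal E$ is strictly concave, $X$ has a nonincreasing density. It is therefore a mixture of uniform distributions on intervals $[0,Z]$. With $\operatorname{sinc}z=\sin z/z$,
$$|\mathbb E\,e^{itX}|\le\mathbb E\,|\operatorname{sinc}(tZ/2)|,\qquad \mathbb E\cos(t'X)=\mathbb E\operatorname{sinc}(t'Z).$$
For $0\le y\le2z$ we have
$$1-\operatorname{sinc}y\le\min(2z^2/3,\,4/3)\le5(1-|\operatorname{sinc}z|).$$
The last step uses $\operatorname{sinc}z\le1-z^2/6+z^4/120$ for $z\le3/2$, and $|\operatorname{sinc}z|\le2/3$ otherwise.

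Hence $F(t)\ge u$ forces $F(t')\ge(5\sqrt u-4)^2-o(1)>1/2$ for all $0\le t'\le t$. No recurrence occurs at bounded times, and Eq. (12) follows.

### C. Mean Recurrence Time

Let $B(\lambda)=\frac1{2\pi}\int_0^{2\pi}e^{\lambda\cos\phi}\,d\phi$ be the modified Bessel function of order zero. Define
$$R(r)=\sup_{\lambda\ge0}\,[\lambda r-\log B(\lambda)],\qquad R=R(\sqrt u)\approx1.54 .$$

**Theorem 4.** *For fixed $\gamma\notin\mathcal X$, as $N\to\infty$,*
$$\overline T(\Psi_1)=e^{(R/2+o(1))N},\qquad\overline T(\Psi_2)=e^{(R+o(1))N}. \tag{13}$$

We first count classes. In $\Psi_1$, reversal of the gap list pairs all but at most two of the eigenstates. In $\Psi_2$, every list has an enlarged gap at position $N-2$. For $N\ge5$, its reversal has this property only when the other enlarged gap is at position 2, and then the list is its own reversal.

Put $D=N/2$ for $\Psi_1$ and $D=N-1$ for $\Psi_2$. There are then $D+O(1)$ classes of weight $1/D$, and at most two of smaller weight.

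By Theorem 1 and the Kronecker–Weyl theorem, the distribution of $A(t)$ over long times is that of
$$\mathcal A=\sum_\alpha e^{i\phi_\alpha}\sum_{I\in\alpha}w_Ie^{iM_I^2\varphi},$$
where $\varphi$ and the $\phi_\alpha$ are independent uniform angles. For $0<r<1$ we claim that
$$\Pr(|\mathcal A|>r)=e^{-DR(r)+o(N)}. \tag{14}$$

For the upper bound, note that $\mathbb E\,e^{\lambda D\,\mathrm{Re}\,\mathcal A}\le B(\lambda)^{D+2}$. We apply Markov's inequality in $N$ equally spaced directions of the complex plane.

For the lower bound, restrict to $|\varphi|\le N^{-3}$, which costs a factor $N^{-3}/\pi$. There $\mathcal A=D^{-1}\sum_\alpha e^{i\phi_\alpha}+O(1/N)$. Cramér's theorem for the variables $\cos\phi_\alpha$, with the continuity of $R(r)$, completes the proof of Eq. (14).

As in Sec. III B, each recurrence is preceded by an interval of length $\epsilon/\Delta E$ on which $F\ge u-\epsilon$. Since $\Delta E=O(N)$, Eq. (14) gives the lower bounds in Eq. (13) on letting $\epsilon\to0$.

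For the upper bounds we show that recurrences are brief. The Fourier coefficients of $F$ are nonnegative, and so is the Fourier transform of a triangle function. For every $t$ and $2\le L\le N$, Eq. (10) thus gives
$$\int_{-L}^L\Big(1-\frac{|t'|}L\Big)F(t+t')\,dt'\le\int_{-L}^L\Big(1-\frac{|t'|}L\Big)F(t')\,dt'\le C\log L .$$
For a large constant $L$, it follows that $F$ cannot exceed $1/2$ throughout an interval of length $2L$. The total time with $F>u$ up to $\tau$ is then at most $2L(n(\tau)+1)$. Together with Eq. (14), this proves Theorem 4.

The two states have nearly equal first recurrence times at the small sizes studied in Ref. [9]. Equation (13) shows that their mean recurrence times separate exponentially.

## V. Crossover at Strong Coupling

### A. The Three Regimes

We now consider $\Psi_1$ with $\gamma$ depending on $N$. Let $N\to\infty$ with fixed parity, and put $\sigma=1$ for even $N$ and $\sigma=2$ for odd $N$. Define
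$$T_\infty=\frac{\sigma N^2}{4\pi},\qquad\Omega=\frac{\gamma+3}{2\sigma^2\rho},\qquad\Phi(a_1,a_2,a_4)=\Big|\frac12\int_{-1}^1e^{i(a_1y+a_2y^2+a_4y^4)}dy\Big|^2 .$$
Here $T_\infty$ is the free-fermion period of Ref. [9]. Let $a_*\in(0,\pi)$ solve $\operatorname{sinc}a_*=\sqrt u$, and put $s_*=2\pi/a_*\approx11.2$.

Suppose that $\gamma/N\to s\in[0,\infty]$. If $0<s<\infty$, pass to a subsequence on which $\Omega\to\vartheta$ modulo 1, and set
$$f_j=\sup_{l\in\mathbb Z,\ a_2\in\mathbb R}\Phi\Big(\frac{2\pi\sigma}s(l-j\vartheta),\ a_2,\ \frac{\pi^3j}{6\sigma s^2}\Big),\qquad j=1,2,\dots$$

**Theorem 5.**

*(a) If $s>\sigma s_*$, then $T=(1+o(1))\,T_\infty$.*

*(b) If $0<s<\sigma s_*$ and $f_1,\dots,f_{j-1}<u<f_j$, then*
$$T=(1+o(1))\,\frac{j\gamma N^2}{8\pi\sigma},$$
*which is of order $N^3$.*

*(c) If $s=0$, or if $0<s<\sigma s_*$ and all $f_j<u$, then Eq. (12) holds.*

Only cases of equality are left out. The time in (b) with $j=1$ was found perturbatively in Ref. [10].

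Case (b) holds with $j=1$ whenever $6\sigma\le s<\sigma s_*$. Indeed, we can choose $l$ so that $|a_1|\le\pi/6$, and we have $a_4\le\pi^3/216$. Since $1-\Phi$ is at most the variance of the phase,
$$\Phi(a_1,0,a_4)\ge1-a_1^2/3-16a_4^2/225>0.9 .$$
Case (c) holds for all small $s$, because van der Corput's lemma for integrals gives $\Phi=O(a_4^{-1/2})$ uniformly in $a_1$ and $a_2$.

### B. Derivation of the Recurrence Time

By Theorem 3 it suffices to consider $\gamma\ge N^{1/2}$ and $t\le\gamma^3N^{1/10}$. Put $\omega=(2\pi/N)^2$ and $y=2h/N$. Since $\bar J=1/2$, Lemma 1 gives
$$-tE_h=\mathrm{const}+t\omega(\kappa h^2+h)+a_4y^4+O(t\gamma^{-5}),\qquad a_4=(1+o(1))\frac{4\pi^4t}{3\gamma^3}. \tag{15}$$
The remainder tends to zero.

Consider a sequence of times with $F(t)\ge u$. We use Weyl's inequality in the following form [17]. If a real polynomial $p(m)=\sum_{r\le4}\beta_rm^r$ satisfies $|\sum_{m=1}^Ne^{2\pi ip(m)}|\ge N/2$, then some positive integer $q=O(1)$ has $\|q\beta_r\|=O(N^{-r})$ for $1\le r\le4$. Here $\|\cdot\|$ is the distance to the nearest integer.

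Apply this with $m=h+N/2$. Since $\beta_4=8a_4/(\pi N^4)=o(1)$, we obtain $a_4=O(1)$. The quartic term then contributes $O(N^{-r})$ to each $\beta_r$. So, up to a constant, the phase (15) equals
$$2\pi(r_2m^2+r_1m)+a_1y+a_2y^2+a_4y^4+o(1),$$
with $r_1,r_2\in q^{-1}\mathbb Z$ and bounded $a_1,a_2,a_4$.

Summing over residue classes modulo $q$ gives $F=|\mathcal G|^2\Phi(a_1,a_2,a_4)+o(1)$. Here $\mathcal G$ is the mean of $e^{2\pi i(r_2m^2+r_1m)}$ over a period. Expanding the square gives
$$|\mathcal G|^2=\frac1q\sum_{m\bmod q,\ 2r_2m\in\mathbb Z}e^{2\pi i(r_2m^2+r_1m)} .$$
This is at most $1/2$ if $2r_2\notin\mathbb Z$. If $2r_2\in\mathbb Z$, the phase is linear modulo $2\pi$, and the mean vanishes unless the summand is constant. Since $F\ge u$, the summand is constant.

The real quadratic polynomials that are constant modulo $2\pi$ on $\mathbb Z+N/2$ are $\pi(m_2h^2+m_1h)+\text{const}$, where $m_1,m_2$ are integers and $(N+1)m_2+m_1$ is even. Equivalently, $m_1=\sigma l$ and $m_2=\sigma l-2j/\sigma$ with integers $l,j$. We conclude that
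$$t\omega=\pi\sigma l+\frac{2a_1}N,\qquad t\omega\kappa=\pi\Big(\sigma l-\frac{2j}\sigma\Big)+\frac{4a_2}{N^2}. \tag{16}$$
Eliminating $t$ and using Lemma 1(iv), we find
$$a_1=(1+o(1))\frac{2\pi\sigma N}\gamma\,(l-j\Omega')+o(1),\qquad \Omega'=\frac2{\sigma^2(1-\kappa)}=\Omega+O(1/\gamma). \tag{17}$$
Also $t=lT_\infty+O(N)$.

Conversely, given $l$, $j$ and a bounded $a_2$, define $t$ and $a_1$ by Eq. (16). If $a_1$ and $a_4$ stay bounded, then $F(t)=\Phi(a_1,a_2,a_4)+o(1)$.

If $l=0$, Eq. (16) gives $j=0$ and $t=O(1)$. By Sec. IV B this is not a recurrence. On the other hand, Eq. (10) shows that $F$ falls to $1/2$ before any time with $l\ge1$.

Suppose that $s=0$. Equation (17) gives $l-j\Omega'\to0$, while $a_4=O(1)$ gives $l=o(\Omega')$. Hence $j=l=0$, and there is no recurrence in the range considered.

Suppose that $0<s<\infty$. Then $l-j\Omega'$ and $j$ are bounded, and $j\ge0$. There are two possibilities.

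- If $j\ge1$, then $t\sim j\gamma N^2/(8\pi\sigma)$ and $a_4\to\pi^3j/(6\sigma s^2)$. The supremum of the limiting fidelities is $f_j$.
- If $j=0$ and $l\ge1$, then $a_4\to0$ and $a_1\to2\pi\sigma l/s$. We have $\Phi(a_1,a_2,0)\le(\int_0^1|\cos a_1y|\,dy)^2$. For $a_1\le\pi/2$ this bound equals $\operatorname{sinc}^2a_1$ and is attained at $a_2=0$. For larger $a_1$ it is at most $1/2+1/(2\pi)<u$. So $l=1$ gives a recurrence if $s>\sigma s_*$, and no $l$ does if $s<\sigma s_*$.

If $s=\infty$, the choice $l=1$, $j=0$, $a_2=0$ gives $F\to1$. This proves Theorem 5.

### C. Comparison with Published Numerical Values

Theorem 5 is asymptotic, so a comparison at small $N$ is only indicative. For $\gamma=100$ it places the end of the free-fermion law near $N=9$ for even $N$ and $N=4.5$ for odd $N$. Reference [9] finds the jumps between 10 and 12, and between 5 and 7.

For $N=12$ and $\gamma=100$, our formulas give $\kappa\approx0.95793$ and $\Omega\approx47.5$. Equation (16) with $j=1$, $l=47$ and $a_2=0$ gives $t\approx538.3$, the recurrence time reported there.

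## VI. Conclusion

We have shown that at generic coupling the LL spectrum has only the resonances imposed by Galilean and reflection symmetry. Integrability therefore does not shorten the mean recurrence time below the generic bound (8). For the hole superpositions we have found the exact exponential rates of the mean recurrence time. We have also proved that their first recurrence time is superpolynomial at every fixed finite coupling. For the one-hole state with $\gamma\ge\gamma_0$, a power law requires $\gamma$ to be at least of order $N$.

Three questions remain open. We cannot decide whether a given coupling belongs to $\mathcal X$. There is a wide gap between Eq. (12) and the pigeonhole bound $T\le e^{CN}$. We have also not treated the first recurrence time when $\gamma\to0$ as $N\to\infty$.

## Appendix A: Analytic Interpolation of the Hole Energies

We prove Lemma 1 with a finite-$N$ version of Lieb's description of a hole by its rapidity [12]. We write $\langle v\rangle=N^{-1}\sum_{J\in\mathcal J}v_J$ and $K(k)=2\gamma/(\gamma^2+k^2)$.

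*The Gaudin matrix.* Let $q_J$, $J\in\mathcal J$, solve the $N+1$ equations
$$Nq_J+\sum_{J'}\theta\big((q_J-q_{J'})/\gamma\big)=2\pi J .$$
They are increasing, with $\langle q\rangle=0$ and $|q_J|\le4$. Define
$$(\mathcal Lv)_J=\frac1N\sum_{J'}K(q_J-q_{J'})(v_J-v_{J'}),\qquad G=1+\mathcal L .$$
The matrix $\mathcal L$ is symmetric and positive semidefinite. With $\Lambda=2\rho/\gamma$, the matrix $\Lambda-\mathcal L$ has nonnegative entries and row sums $\Lambda$. Hence
$$G^{-1}=\sum_{m\ge0}\frac{(\Lambda-\mathcal L)^m}{(1+\Lambda)^{m+1}} \tag{A1}$$
has norm at most 1 for the maximum norm.

*Construction of $\psi$.* For a parameter $\mu=\gamma\nu$, consider
$$Nk_J+\sum_{J'}\theta\Big(\frac{k_J-k_{J'}}\gamma\Big)-\theta\Big(\frac{k_J}\gamma-\nu\Big)=2\pi J,\qquad J\in\mathcal J. \tag{A2}$$
We let $\nu$ range over the strip $|\mathrm{Im}\,\nu|<1/2$, or over the exterior region $|\nu|>4/\gamma_0+3$. In the latter, $\theta(\nu-y)=-\theta(y-\nu)$ means $\pi-\theta(1/(\nu-y))$. The two definitions agree for large positive $\nu$.

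With $k=q+b/N$, Eq. (A2) becomes $Gb=\theta(q/\gamma-\nu)+\mathcal R(b,\nu)$. On bounded sets of $b$, both $\mathcal R$ and its Lipschitz constant are $O(1/(N\gamma))$. The contraction principle gives a bounded analytic solution in each region, with
$$b=G^{-1}\theta(q/\gamma-\nu)+O\big(1/(N\gamma)\big). \tag{A3}$$
For real $\nu$ in the strip this solution is real. It is the only real solution, since the Jacobian of Eq. (A2) is at least $N-2/\gamma>0$.

Define
$$\chi=\langle\theta(\nu-k/\gamma)\rangle,\qquad r=\sum_J(k_J^2-q_J^2)=2\langle qb\rangle+\frac{\langle b^2\rangle}N,$$
$$\xi=\nu+\frac\chi\gamma,\qquad\psi=2\xi\chi+\frac{r-\chi^2}\gamma. \tag{A4}$$
The functions $\chi$ and $r$ are bounded. With $x=\gamma\xi$ we have $-x^2+\gamma\psi=r-\mu^2$.

On the real axis, $d\xi/d\nu=1+\langle K(\mu-q)\rangle+O(1/N)\ge1/2$. The second derivative is bounded in a smaller strip. Hence $\nu(\xi)$ is analytic in a strip of fixed width. In the exterior region $\xi=\nu+O(1)$, so the inverse also exists for $|\xi|>C$. This defines both branches of $\psi(\xi)$ and gives their bounds.

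Now take the solution of Eq. (1) with quantum numbers $\mathcal J\setminus\{h\}$. Let $k_h=\mu$ be the real solution of
$$N\mu+\sum_{J\ne h}\theta\big((\mu-k_J)/\gamma\big)=2\pi h .$$
These $N+1$ numbers solve Eq. (A2). They give $x=2\pi h/N$ and $r-\mu^2=\sum_{J\ne h}k_J^2-\text{const}$. Undoing the shift by $\bar J$ proves Eq. (9).

*Property (i).* In the exterior region,
$$\theta(\nu-y)=\pi-\frac2\nu-\frac{2y}{\nu^2}+\frac{2/3-2y^2}{\nu^3}+\cdots .$$
Write $\tilde\chi=\chi-\pi\rho=\sum_{m\ge1}\chi_m\nu^{-m}$ and $r=\sum_{m\ge0}r_m\nu^{-m}$. By Eq. (A3), up to $O(1/N)$,
$$\chi_1=-2,\qquad\chi_3=\frac23-\frac{2\langle q^2\rangle}{\gamma^2},\qquad r_2=\frac4\gamma\langle q\,G^{-1}q\rangle .$$
Apart from a linear function, $\psi=2\zeta\tilde\chi+(r-\tilde\chi^2)/\gamma$. Also $\nu^{-1}=\zeta^{-1}+(\chi_1/\gamma)\zeta^{-3}+\cdots$. The coefficient of $\zeta^{-2}$ in $\psi$ is therefore
$$2\chi_3+\frac{\chi_1^2+r_2}\gamma=\frac43+\frac4\gamma-\frac4{\gamma^2}\langle q\,(1-G^{-1})q\rangle+O(1/N). \tag{A5}$$
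Since $1-G^{-1}\le\mathcal L$ and $k^2K(k)\le2\gamma$,
$$\langle q\,(1-G^{-1})q\rangle\le\frac1{2N^2}\sum_{J\ne J'}K(q_J-q_{J'})(q_J-q_{J'})^2\le\rho\gamma .$$
Thus the coefficient (A5) is at least $4/3-O(1/N)\ge1$.

*Property (ii).* This follows from Eq. (A4), because $\chi=\rho\,\theta(\nu)+O(1/\gamma)$ and $\nu=\xi+O(1/\gamma)$.

*Property (iii).* We use a discrete form of the argument for monotonicity of the effective velocity in Ref. [18]. Let $v$ be a nondecreasing vector, and let $J^+$ be the element following $J$. Since $K(k)$ decreases with $|k|$, a termwise comparison gives
$$(\mathcal Lv)_{J^+}-(\mathcal Lv)_J\le\Lambda(v_{J^+}-v_J).$$
So $\Lambda-\mathcal L$ preserves nondecreasing vectors. By Eq. (A1), the vector $v=G^{-1}q$ is nondecreasing.

Put $p(\mu)=1+\langle K(\mu-q)\rangle$ and $V(\mu)=[\mu+\langle vK(\mu-q)\rangle]/p(\mu)$. For bounded real $\mu$, Eq. (A3) and Cauchy's estimates give $\mathcal E''=-2V'/p+O(1/N)$.

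The equation $Gv=q$ says that $V(q_J)=v_J$. Hence, at $\mu=q_J$,
$$pV'=1+\langle K'(q_J-q)\,(v-v_J)\rangle\ge1 .$$
Since $p\le C$, we get $\mathcal E''\le-c$ at these points. They correspond to $x=2\pi J/N+O(1/N)$. Both $\mathcal E''$ and $\mathcal E'''$ are bounded by Eq. (9), so (iii) follows.

*Property (iv).* For $\Psi_1$ we have $\mathcal J=-\mathcal J$, so $\psi$ is even. At bounded arguments, $K=2/\gamma+O(\gamma^{-3})$ and $K'=O(\gamma^{-3})$. By diagonal dominance, the inverse Jacobian of Eq. (A2) has maximum norm $O(1/N)$. Differentiating twice in $\mu$ gives
$$\dot k_J=-\frac2{N\gamma-2}+O(N^{-1}\gamma^{-3}),\qquad\ddot k_J=O(N^{-1}\gamma^{-3}).$$
Summing Eq. (A2) over $J$ gives $x=\mu-\sum_Jk_J$. At $\mu=0$ we therefore have
$$\kappa=\frac{1-\sum_J(\dot k_J^2+k_J\ddot k_J)}{(1-\sum_J\dot k_J)^2}=\frac{\gamma^2-4(\gamma+1)/N}{(\gamma+2)^2}+O(\gamma^{-3}),$$
which is (iv).

## Appendix B: Estimate of the Exponential Sum

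We prove Eq. (11). Its hypothesis gives $\log t\ge\frac1{11}\log N$. We may also assume $\log t\le(\log N)^{3/2}$, since otherwise the bound is trivial. Set
$$\epsilon=10^{-3},\quad\gamma=N^\lambda,\quad t\gamma=(N\gamma)^\beta,\quad n=\lceil3(1+\beta)/\epsilon\rceil,\quad Q=\lfloor N^{1/2-\epsilon}\rfloor .$$
Then $n\le C\log t/\log N\le C\sqrt{\log N}$. We write $e(z)=e^{2\pi iz}$.

*Taylor coefficients.* Let $\psi_j=\psi^{(j)}/j!$. Cauchy's estimate gives $|\psi_j(x/\gamma)|\le C^j$ for every hole and $j\ge1$. We claim that, for all but $O(N^{1-c})$ holes,
$$|\psi_j(x/\gamma)|\ge N^{-\epsilon j}\qquad\text{for all even }j\text{ with }4\le j\le n. \tag{B1}$$

Let $\eta>0$ be a small constant. If $\gamma\ge N^\eta$, Lemma 1(ii) gives $|\psi_j(x/\gamma)|=4\rho/(j-1)+O(C^j/\gamma)$. Then Eq. (B1) holds for every hole.

Suppose that $\gamma<N^\eta$. By Lemma 1(i), the coefficient of $\zeta^{-2-j}$ in the exterior branch of $\psi_j$ has modulus at least 1. Hence $|\psi_j|\ge c^j$ somewhere on a fixed large circle.

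Join that point to any point of $[-4/\gamma_0,4/\gamma_0]$, going along the circle to the positive real axis and then along the axis. The path is covered by a bounded number of discs of fixed radius on which $|\psi_j|\le C^j$. Applying Hadamard's three-circles theorem along this chain gives $\max|\psi_j|\ge c^j$ on a small disc of fixed radius about the end point.

By Jensen's formula, $\psi_j$ then has $O(j)$ zeros in a fixed neighborhood of the interval. Divide out these zeros and apply Harnack's inequality. This gives $|\psi_j(\xi)|\ge(c\varrho)^{Cj}$ at points of the interval whose distance from the zeros is at least $\varrho$, for any $\varrho\le1$.

Take $\varrho=N^{-2\eta}$. The points $x/\gamma$ have spacing at least $N^{-1-\eta}$, so only $O(n^2N^{1-\eta})$ holes are excluded. A sufficiently small $\eta$ gives Eq. (B1).

*Reduction to a bilinear sum.* From here we follow Vinogradov's method [19]. Let $f(h)=-tE_h/2\pi$, extended to real $h$ by Eq. (9). Let $\alpha_j$ be its Taylor coefficients at $h$. For $j\ge3$,
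$$|\alpha_j|=(2\pi)^{j-1}(N\gamma)^{\beta-j}|\psi_j(x/\gamma)| .$$
For shifts up to $Q^2$, the Taylor remainder after degree $n$ is at most $N^{5\beta/2-\epsilon n}\le1/N$. Averaging over the shifts $h\mapsto h+yz$ gives
$$|A(t)|\le\max_h\frac{|U_h|}{Q^2}+O(N^{-c}),\qquad U_h=\sum_{y,z=1}^Qe\Big(\sum_{j=1}^n\alpha_jy^jz^j\Big), \tag{B2}$$
where the maximum is over the holes satisfying Eq. (B1).

Call an even $j\in[4,n]$ *good* if
$$\frac{\lambda+1/40}{1+\lambda}\le\frac\beta j\le\frac{39}{40}.$$
The left side is at most $0.61$, because $\lambda\le3/2$. If $\beta\le3.9$, the hypothesis $t\ge\gamma^3N^{1/10}$ makes $j=4$ good. If $\beta>3.9$, every even $j\in[\beta/0.975,\beta/0.61]$ is good, and this interval has length greater than 2. In either case the good indices have sum at least $cn^2$.

For a good index, the bounds on $\psi_j$ give
$$|\alpha_j|\le N^{-j/50},\qquad|\alpha_j|Q^{2j}\ge N^{j/50}. \tag{B3}$$

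*Mean values.* Let $\mathcal N$ be the number of solutions of $\sum_{a=1}^k(y_a^j-z_a^j)=0$, $1\le j\le n$, in integers between 1 and $Q$. For $k=n\tau$ with $\tau$ a positive integer, Vinogradov's mean value theorem [19] gives
$$\mathcal N\le e^{Cn^2\tau\log(n\tau)}\,Q^{2k-\frac12n(n+1)[1-(1-1/n)^\tau]}, \tag{B4}$$
with an absolute constant $C$. The same system with any other right-hand sides has at most $\mathcal N$ solutions.

We apply Hölder's inequality first to the sum over $y$, and then to the sum over these right-hand sides. With $L_j=kQ^j$, the result is
$$|U_h|^{4k^2}\le Q^{8k^2-4k}\,\mathcal N^2\prod_{j=1}^n\Sigma_j,\qquad\Sigma_j=\sum_{|m|<L_j}\Big|\sum_{|l|<L_j}e(\alpha_jlm)\Big|. \tag{B5}$$
Trivially, $\Sigma_j\le(2L_j)^2$.

For good $j$, bound the inner sum by $\min(2L_j,\|\alpha_jm\|^{-1})$, and group the $m$ by the integer nearest to $\alpha_jm$. There are at most $2L_j|\alpha_j|+2$ groups, and each contributes $O(L_j+|\alpha_j|^{-1}\log L_j)$. By Eq. (B3),
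$$\Sigma_j\le CL_j^2\Big(|\alpha_j|+\frac1{L_j}+\frac1{|\alpha_j|L_j^2}\Big)\log L_j\le(2L_j)^2N^{-j/60}.$$

Take $\tau=\tau_0n$ with a fixed integer $\tau_0$. Equations (B4) and (B5) give
$$\big|U_h/Q^2\big|^{4k^2}\le e^{Ck^2}N^{(e^{-\tau_0}-c)n^2},$$
where $c$ does not depend on $\tau_0$. Choosing $\tau_0$ large, we obtain $|U_h|/Q^2\le CN^{-c/n^2}$. Since $n\le C\log t/\log N$, Eq. (B2) proves Eq. (11).

## References

[1] P. Bocchieri and A. Loinger, Phys. Rev. **107**, 337 (1957).

[2] B. Rauer *et al.*, Science **360**, 307 (2018).

[3] A. Peres, Phys. Rev. Lett. **49**, 1118 (1982).

[4] M. Kotowski and M. Oszmaniec, arXiv:2601.10409.

[5] L. Campos Venuti, arXiv:1509.04352.

[6] J. Riddell, N. Pagliaroli and Á. M. Alhambra, SciPost Phys. **15**, 165 (2023).

[7] W. Lee, S. Pilatowsky-Cameo and S. Choi, arXiv:2609.26885.

[8] J. Riddell and B. Bertini, arXiv:2404.12100.

[9] E. Kaminishi, J. Sato and T. Deguchi, J. Phys. Soc. Jpn. **84**, 064002 (2015); arXiv:1305.3412.

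[10] E. Kaminishi and T. Mori, arXiv:1811.11995.

[11] J. Ax, Ann. of Math. **93**, 252 (1971), Theorem 3.

[12] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963); E. H. Lieb, *ibid.* **130**, 1616 (1963).

[13] T. C. Dorlas, Commun. Math. Phys. **154**, 347 (1993).

[14] C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969).

[15] L. Mandelstam and I. Tamm, J. Phys. (USSR) **9**, 249 (1945).

[16] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed. (Oxford, 1986), Theorem 5.9.

[17] B. Green and T. Tao, Ann. of Math. **175**, 465 (2012), Proposition 4.3.

[18] B. Doyon, T. Yoshimura and J.-S. Caux, Phys. Rev. Lett. **120**, 045301 (2018), Supplemental Material; arXiv:1704.05482.

[19] A. A. Karatsuba, *Basic Analytic Number Theory* (Springer, 1993), Chap. VI.
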